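\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\cast}{\mathsf{cast}}
\newcommand{\Eqrec}{\mathsf{Eq\_rec}}
\newcommand{\Wrap}{\mathsf{Wrap}}
\newcommand{\propext}{\mathsf{propext}}
\newcommand{\tautext}{\mathsf{tautext}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eqP}{=_{\Prop}}

\begin{document}

\title[Failure of Normalization by a Single Combinator]
{Failure of Normalization by a Single Combinator in Impredicative
Type Theory with Proof-Irrelevant Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abel and Coquand showed that an impredicative universe of propositions
with a proof-irrelevant equality is incompatible with normalization.
They gave one counterexample under an absurd hypothesis and another under
propositional extensionality. We replace both by a single one-line
combinator applied to itself.
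\end{abstract}

\maketitle

\section*{Introduction}

Consider a type theory with $\beta$-reduction, an impredicative universe
$\Prop$, and an equality along which proofs can be transported:
\[
\begin{array}{l}
\cast \;:\; \Pi\,A\,B:\Prop.\; A \eqP B \to A \to B \\
\cast\;A\;A\;e\;x \;\rhd\; x.
\end{array}
\]
The equality is proof-irrelevant in the sense that this reduction applies
whatever the proof $e$ may be. The theorem of Abel and Coquand \cite{AC20}
says that such a theory does not normalize. More precisely:
\begin{enumerate}
\item Without any axiom, there is an open term with no weak head normal
form, and a closed term with no normal form.
\item Werner's strong normalization conjecture
\cite[Conjecture~3.14]{Wer08} is false.
\item With the axiom of propositional extensionality, even restricted to
true propositions, there is a closed term with no weak head normal form.
\end{enumerate}
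We obtain all three statements from one term. The earlier counterexamples
prepare a self-applicator and cast it \emph{to} a variable type. We cast
the argument \emph{from} its variable type instead, and then nothing has to
be prepared.

\section*{A Counterexample with One Combinator}

Let $\top$ be the impredicative encoding of truth, and let $h$ be any term
proving that each true proposition equals $\top$:
\[
\top \;=\; \Pi\,A:\Prop.\; A \to A
\qquad\qquad
h \;:\; \Pi\,A:\Prop.\; A \to A \eqP \top.
\]
By impredicativity, $\top : \Prop$. The counterexample is
\[
\begin{array}{lcl}
\omega & : & \top \\
\omega\;A\;a & = & (\cast\;A\;\top\;(h\;A\;a)\;a)\;A\;a
\end{array}
\qquad\qquad
\begin{array}{lcl}
\Omega & : & \top \\
\Omega & = & \omega\;\top\;\omega.
\end{array}
\]
For $A:\Prop$ and $a:A$ the cast has type $\top$, so its application to $A$
and $a$ has type $A$. Hence $\omega:\top$, and therefore $\Omega:\top$.
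Two $\beta$-steps and the rule for $\cast$, all at the head of the term,
lead from $\Omega$ back to $\Omega$:
\[
\begin{array}{lcl}
\omega\;\top\;\omega
 & \rhd & \bigl(\lambda\,a{:}\top.\;
          (\cast\;\top\;\top\;(h\;\top\;a)\;a)\;\top\;a\bigr)\;\omega \\
 & \rhd & (\cast\;\top\;\top\;(h\;\top\;\omega)\;\omega)\;\top\;\omega \\
 & \rhd & \omega\;\top\;\omega.
\end{array}
\]

No other order of reduction escapes the cycle. A step away from the head
either takes place inside an equality proof, which the cycle ignores, or
deletes a cast under a $\lambda$, which only causes the third step to be
skipped. Every reduct of $\Omega$ is thus one of the three displayed terms,
up to changed equality proofs and casts deleted under a $\lambda$. Each
such term has a head redex, so $\Omega$ has no weak head normal form.

Statement~(1) follows by taking $h$ to be a variable: the open term is
$\Omega$ and the closed term is $\lambda h.\,\Omega$. The absurd hypothesis
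$k:\Pi\,A\,B:\Prop.\;A\eqP B$ of \cite{AC20} serves as well, with
$h\;A\;a = k\;A\;\top$.

For statement~(2), we keep $h$ a variable and express $\cast$ by Werner's
eliminator \cite[Section~2.4]{Wer08}. Its type, and the instance of its
reduction rule that we need, are
\[
\begin{array}{l}
\Eqrec \;:\; \Pi\,T:\Type.\;\Pi\,P:T\to\Type.\;\Pi\,s\,t:T.\;
   P\;s \to s =_T t \to P\;t \\
\Eqrec\;T\;P\;s\;s\;p\;e \;\rhd\; p.
\end{array}
\]
Werner does not include $\Prop$ in $\Type$, so we wrap the proof to be
transported in a subset type\footnote{Subset types live in $\Type$; see the
rule \textsc{Pair} and the inversion lemma of \cite{Wer08}. We read the
sort $\Prop$ in the conclusion of the rule \textsc{Sig}$^*$ there as a
misprint.} with a dummy first component:
\[
\begin{array}{lcl}
\Wrap\;X & = & \{\,Y:\Prop \mid X\,\} \\
\cast\;A\;B\;e\;x & = &
  \pi_2^*\,(\Eqrec\;\Prop\;\Wrap\;A\;B\;\langle\top,x\rangle\;e).
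\end{array}
\]
The third step of the cycle now splits into
$\cast\;\top\;\top\;e\;\omega \rhd \pi_2^*\langle\top,\omega\rangle
\rhd \omega$. Werner's reductions also require matching tags, $*$ for proofs
and $\diamond$ for other terms. They do match: the product $\top$ has tag
$\diamond$, like $A$, and $\omega$, whose body is headed by $\pi_2^*$, has
tag $*$, like $a$. So $\Omega$ is well typed in his theory and is not
strongly normalizing.

\section*{The Same Counterexample under Propositional Extensionality}

Statement~(3) needs no second construction, since $h$ is a special case of
extensionality for true propositions:
\[
\begin{array}{lcl}
\tautext & : & \Pi\,A\,B:\Prop.\; A \to B \to A \eqP B \\
h\;A\;a & = & \tautext\;A\;\top\;a\;(\lambda\,B\;b.\;b).
\end{array}
\]
With this $h$, the term $\Omega$ is closed over the axiom $\tautext$, and
we have already seen that it has no weak head normal form. If the full
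axiom $\propext : \Pi\,A\,B:\Prop.\;(A\leftrightarrow B)\to A\eqP B$ is
given instead, put
$\tautext\;A\;B\;a\;b =
\propext\;A\;B\;\langle\lambda\_.\,b,\;\lambda\_.\,a\rangle$.

For comparison with the listings of \cite{AC20}, here is a transcription
into Lean~3. It has not been run, and the proof above does not rely on it.
\begin{verbatim}
  def True : Prop := forall A : Prop, A -> A
  def h (A : Prop) (a : A) : A = True :=
    propext (iff.intro (fun _ B b, b) (fun _, a))

  def omega : True := fun A a, @cast A True (h A a) a A a
  def Omega : True := omega True omega
\end{verbatim}

\section*{Related Work and Conclusions}

The theorem, its formulation with $\cast$, and the use of $\top$ and
$\tautext$ are due to Abel and Coquand \cite{AC20}. Their first
counterexample consists of two combinators, of types $\bot\to\bot$ and
$\bot$ under the hypothesis $k$. As one of them proves $\bot$, the
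construction is confined to inconsistent contexts. For statement~(3) they
therefore start again, with
\[
\begin{array}{lcl}
\id\;x & = & x \\
\delta\;z & = & z\;(\top\to\top)\;\id\;z \\
\omega'\;A\;a & = & \cast\;(\top\to\top)\;A\;
   (\tautext\;(\top\to\top)\;A\;\id\;a)\;\delta,
\end{array}
\]
and $\delta\;\omega'$ returns to itself in four steps. These two are the
simplest earlier counterexamples we know. Carneiro \cite{Car24} uses the
second, with $\delta$ inlined, to make the conversion checker of Lean~4
diverge.

In $\delta\;\omega'$, three tasks fall to three terms: $\id$ shows that $A$
is true, $\delta$ is transported and then called, and $\omega'$ is passed
to it. Once the direction of the cast is reversed, the variable $a$
performs all three. The self-applicator $\delta$, the type $\top\to\top$
and the extra argument $\id$ drop out of the loop, and no separate example
for the absurd hypothesis is needed. Erasing types and casts from $\Omega$
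leaves exactly $(\lambda a.\,a\,a)\,(\lambda a.\,a\,a)$.

The idea of breaking normalization by a test for type equality is Girard's
\cite{Gir71}; Harper and Mitchell \cite{HM99} studied variants of his
operator $J$. Testing the type of one's own argument before applying it to
itself is also a known device in programming with run-time type
representations. We recall a Haskell loop of this kind, written with a
wrapper data type and a default branch, from Peyton Jones, Weirich,
Eisenberg and Vytiniotis \cite{PWEV16}; see also \cite{VW10}. What the
present note adds is the use of this device with $\cast$, where the
argument also supplies the proof of the equation along which it is
transported.

On the positive side, Coquand \cite{Coq21} has proved normalization and
decidability of conversion for a type theory with an impredicative universe
of proof-irrelevant propositions but without the rule for $\cast$. Our
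counterexample still depends on $\top:\Prop$, so it has no bearing on the
question in \cite{AC20} about Werner's rule in predicative theories.

\end{document}
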